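# Tauvel's height formula and catenarity for q-skew iterated Ore extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum nilpotent algebras are known to be catenary and to satisfy Tauvel's height formula. Their definition requires a torus action, locally nilpotent skew derivations, and parameters that are not roots of unity. We show that the torus action can be dropped together with either one of the other two hypotheses. The result holds over any field and passes to all module-finite extensions.

## 1. Introduction

Let $k$ be a field, and write $\operatorname{GK}$ for Gelfand–Kirillov dimension. In an Ore extension $A[X;\sigma,\delta]$ we have $Xa=\sigma(a)X+\delta(a)$. A **tower** is a $k$-algebra
$$R=k[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]$$
such that
$$\sigma_j(x_i)\in k^*x_i\quad(i<j),\qquad \sigma_j\delta_j=q_j\delta_j\sigma_j\quad\text{for some }q_j\in k^*.$$
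We put $\sigma_1=\mathrm{id}_k$ and $\delta_1=0$, so $q_1$ may be chosen freely. A *quantum nilpotent algebra* is a tower satisfying three further conditions:

1. every $\delta_j$ is locally nilpotent;
2. no $q_j$ is a root of unity;
3. a torus acts rationally on $R$, scaling the generators, and contains for each $j$ an element that induces $\sigma_j$ and multiplies $x_j$ by $q_j$.

**Known results.** Goodearl, Launois and Lenagan [GLL] proved Tauvel's height formula
$$\operatorname{ht}P+\operatorname{GK}(R/P)=\operatorname{GK}R$$
for all prime ideals of a quantum nilpotent algebra. The strongest subsequent result I know is due to Goodearl and Launois [GL]. Under the same three hypotheses, they prove that $R$ has normal separation, that it is catenary, and that all its prime factors satisfy the height formula.

For enveloping algebras of solvable Lie algebras, the formula is due to Tauvel [Ta] and catenarity to Gabber (see [KL, Chapter 9]). Lenagan [Le] extended catenarity to solvable Lie superalgebras. Schelter [Sc] proved catenarity for affine PI algebras, which covers the usual quantum algebras when *all* parameters are roots of unity. For differential operator rings, see [BS, BGL, Gu].

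**The new result.** A linear map is *locally finite* if every vector lies in a finite-dimensional invariant subspace.

> **Theorem.** Let $R$ be a tower over any field. Suppose that for each $j$ at least one of the following holds:
>
> **(a)** $\delta_j$ is locally finite;
>
> **(b)** none of $q_1,\dots,q_j$ is a root of unity.
>
> Let $R\to\Lambda$ be an algebra homomorphism making $\Lambda$ finitely generated as a left and as a right $R$-module, for example $\Lambda=R$. Then every saturated chain of primes between two primes $P\subseteq P'$ of $\Lambda$ has length
> $$\operatorname{GK}(\Lambda/P)-\operatorname{GK}(\Lambda/P').$$
> In particular, $\Lambda$ is catenary and all its prime factors satisfy Tauvel's height formula.

This extends the height and catenarity theorems of [GLL] and [GL] in three ways.

* **Conditions 2 and 3 can both be dropped**, with condition 1 weakened to local finiteness. Generic parameters, roots of unity and $q_j=1$ may be mixed freely. This covers multiparameter quantised Weyl algebras and quantum matrices for all parameter values, and all algebras of [LLR, Hypothesis 1.2], whether or not they are PI.
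* **Alternatively, conditions 1 and 3 can both be dropped.** No finiteness condition on the $\delta_j$ is then needed.
* **The conclusion passes to all module-finite extensions.**

The enveloping algebra of a finite-dimensional solvable Lie algebra is a tower satisfying (a). So the theorem also contains the results of Tauvel, Gabber and Lenagan just mentioned. Section 8 discusses the need for the remaining hypotheses.

**Method.** The proof in [GL] constructs normal elements. We use a weaker property instead: in each prime factor, every nonzero ideal generates the Martindale quotient ring as a right ideal. This still implies the height formula, by a variant of the argument of Gabber and Goodearl–Lenagan [GLen]. It also passes to finite extensions, which lets us handle roots of unity. Section 4 and Lemmas 5.1 and 6.1 adapt the stratification methods of Goodearl and Letzter [GLet].

## 2. A criterion for the height formula

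We say that $\Lambda$ is *finite over* $C$ if a given homomorphism $C\to\Lambda$ makes it finitely generated on both sides. Below, the algebras denoted $A,B,C,S,\Lambda$ are finite over some tower, so they are affine and noetherian. "Dimension" means GK-dimension, with $\operatorname{GK}0=-\infty$. We write $\operatorname{Fr}$ for the classical quotient ring.

A tower has a filtration whose associated graded ring is a quantum affine space, and it is Auslander-regular and Cohen–Macaulay [GL, Lemma 4.5, Proposition 4.6]. We use the following standard facts; see [KL, Chapters 5 and 6] for the first three.

**(G1)** Dimension is exact on finitely generated modules, and is an integer on nonzero ones. It is unchanged by restriction along a finite homomorphism $C\to\Lambda$.

For the last assertion, write $\Lambda=\sum r_iC$ with $r_1=1$. For a finite-dimensional $V\subseteq\Lambda$, choose a finite-dimensional $W\subseteq C$ with $Vr_i\subseteq\sum_j r_jW$. Then $V^n\subseteq\sum_j r_jW^n$. This also reduces the first assertions to the case of towers.

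**(G2)** If a $(C,S)$-bimodule $M$ is finitely generated on both sides, then
$$\operatorname{GK}({}_CM)=\operatorname{GK}(M_S)=\operatorname{GK}(C/\operatorname{l.ann}M)=\operatorname{GK}(S/\operatorname{r.ann}M).$$

**(G3)** If $c\in C$ is regular, then $\operatorname{GK}(C/cC)<\operatorname{GK}C$.

**(G4)** (Gabber's maximality principle [Bj, Theorem 1.14].) Let $E$ be a module over a tower, all of whose nonzero finitely generated submodules have dimension $n$. Let $M\subseteq E$ be finitely generated. Then the sum of all finitely generated $M'$ with $M\subseteq M'\subseteq E$ and $\operatorname{GK}(M'/M)\le n-2$ is finitely generated.

We also need the following consequence of (G2).

**(G5)** If $S$ is prime and finite over $C$, then every nonzero right $C$-submodule of $S$ has dimension $\operatorname{GK}S$.

Indeed, the largest submodule of smaller dimension is an $(S,C)$-bimodule. Its left annihilator is nonzero by (G2), so the submodule is zero.

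Call $C\ne0$ **pure** if all its nonzero ideals have dimension $\operatorname{GK}C$ as modules. By (G2) the side does not matter. All nonzero one-sided ideals then have that dimension too, because the ideal generated by a one-sided ideal is a finite sum of homomorphic images of it.

Call $C$ **balanced** if it has an artinian quotient ring and $\operatorname{GK}(C/\mathfrak p)=\operatorname{GK}C$ for every minimal prime $\mathfrak p$. The next lemma is standard.

**Lemma 2.1.** *A pure algebra is balanced.*

*Proof.* Put $n=\operatorname{GK}C$. Let $\mathfrak p$ be maximal among right annihilators of nonzero ideals. It is prime. Put $I=\operatorname{l.ann}\mathfrak p$. By purity and (G3), we have $\operatorname{GK}(C/\mathfrak p)=n$, and $I$ is a torsion-free right $C/\mathfrak p$-module. The left module $C/I$ embeds in some $C^m$, so $C/I$ is zero or pure of dimension $n$.

Repeating this gives a finite series of ideals whose factors are torsion-free right modules over prime factors $C/\mathfrak p_i$ of dimension $n$. The $\mathfrak p_i$ are minimal by (G3). They include all minimal primes, since a product of them is zero.

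An element regular modulo the nilradical therefore has zero left annihilator. By symmetry it is regular, and Small's theorem gives an artinian quotient ring. ∎

Let $C$ be balanced. Call an ideal $J$ **large** if it contains a regular element. Equivalently, $J$ lies in no minimal prime, or again $\operatorname{GK}(C/J)<\operatorname{GK}C$. Put
$$J^{-1}=\{b\in\operatorname{Fr}C: bJ\subseteq C\},\qquad Q(C)=\bigcup_{J\text{ large}}J^{-1}.$$
Then $Q(C)$ is a ring containing $C$. For prime $C$ it is a Martindale quotient ring. Since ideals are finitely generated on the right, for $b\in\operatorname{Fr}C$ we have
$$bJ\subseteq Q(C)\text{ for some large }J\ \Longrightarrow\ b\in Q(C).\tag{2.1}$$

**Definition.** A balanced algebra $C$ has **property (M)** if $1\in IQ(C)$ for every large ideal $I$. An algebra is **good** if all its prime factors have (M).

**Proposition 2.2.** *If $S$ is prime with (M), and $P$ is a prime of height one, then $\operatorname{GK}(S/P)=\operatorname{GK}S-1$.*

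*Proof.* Put $n=\operatorname{GK}S$ and $F=\operatorname{Fr}S$. Let $\widetilde S$ be the sum of the finitely generated right $S$-modules $M'$ with $S\subseteq M'\subseteq F$ and $\operatorname{GK}(M'/S)\le n-2$.

Finitely generated submodules of $F$ embed in $S$. So (G4) and (G5), applied to a tower over which $S$ is finite, show that $\widetilde S_S$ is finitely generated. Left multiplications are right module maps, so $\widetilde S$ is also a left $S$-module. By exactness, every nonzero finitely generated right submodule of $F/\widetilde S$ has dimension at least $n-1$.

Clearing denominators shows that the ideal $\mathfrak c=\{c\in S:c\widetilde S\subseteq S\}$ is nonzero. By (M), there is a nonzero ideal $J$ with $1\in P\mathfrak cJ^{-1}$. Consider the ideal
$$K=\{y\in S:J^{-1}y\subseteq\widetilde S\}.$$
It satisfies
$$0\ne J\subseteq K\subseteq P\mathfrak cJ^{-1}K\subseteq P\mathfrak c\widetilde S\subseteq P.$$

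For regular $c\in J$ we have $J^{-1}\subseteq Sc^{-1}$, so $J^{-1}=\sum_{i=1}^mSb_i$ for some $b_i$. The map $y\mapsto(b_iy)_i$ embeds the right module $S/K$ in $(F/\widetilde S)^m$. Since $\operatorname{GK}(S/K)\le n-1$, the algebra $S/K$ is pure of dimension $n-1$.

As $P$ has height one, it is minimal over $K$. Lemma 2.1 finishes the proof. ∎

It therefore suffices to prove that the algebra $\Lambda$ of the Theorem is good.

## 3. Finite extensions

A prime ideal of a finite extension need not contract to a semiprime ideal. We therefore first lift (M) through the nilradical.

**Lemma 3.1.** *Let $C$ be balanced. If $C/\mathfrak p$ has (M) for every minimal prime $\mathfrak p$, then $C$ has (M).*

*Proof.* Put $F=\operatorname{Fr}C$, let $\mathcal N$ be its radical, and put $N=C\cap\mathcal N$ and $\bar C=C/N$.

*Step 1: $\bar C$ has (M).* Let $e_i$ be the primitive central idempotents of $\operatorname{Fr}\bar C$. The rings $e_i\bar C$ are the factors of $C$ by its minimal primes. Put $\mathfrak a_i=\bar C\cap e_i\bar C\neq0$.

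Suppose $b\in Q(e_i\bar C)$, with $bJ_i\subseteq e_i\bar C$ for a nonzero ideal $J_i$. Then $b$ multiplies the large ideal $J_i\mathfrak a_i+\sum_{j\ne i}\mathfrak a_j$ into $\bar C$. Thus $Q(e_i\bar C)\subseteq Q(\bar C)$. For a large ideal $I$ of $\bar C$, it follows that $IQ(\bar C)$ contains every $e_i$, and hence $1$.

*Step 2: $Q(C)\to Q(\bar C)$ is surjective.* Assume $\mathcal N\ne0$, and let $W$ be its last nonzero power. The algebra $C'=(C+W)/W$ is balanced, with quotient ring $F/W$. By induction on the nilpotency index, it suffices to show that $Q(C)\to Q(C')$ is surjective.

Let $b\in F$ satisfy $bJ\subseteq C+W$ with $J$ large. Since $W\mathcal N=0$, we may regard $W$ as a right $\operatorname{Fr}\bar C$-module. By (2.1), $W_0=W\cap Q(C)$ is a $Q(\bar C)$-submodule. Define a right $C$-module map
$$\psi:J\to W/W_0,\qquad \psi(j)=w+W_0\quad\text{when }bj\in C+w,\ w\in W.$$

The bimodule $N/JN$ is killed on the left by $J$. By (G2), its right annihilator $J'$ is large. For $j\in J\cap N$ we get
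$$\psi(j)J'\subseteq\psi(JN)=\psi(J)N=0,$$
and so $\psi(j)=0$ by (2.1). Thus $\psi$ induces a map $\bar\psi$ on the image $\bar J$ of $J$ in $\bar C$.

By Step 1, write $1=\sum a_ic_i$, where $a_i\in\bar J$ and $c_i\bar J_1\subseteq\bar C$ for some large ideal $J_1\subseteq J$. Let $w\in W$ represent $\sum\bar\psi(a_i)c_i$. For $j\in J_1$,
$$\psi(j)=\sum\bar\psi(a_i)(c_i\bar j)=wj+W_0.$$
Hence $(b-w)J_1\subseteq C+W_0\subseteq Q(C)$. By (2.1), $b-w\in Q(C)$, as required.

*Step 3.* Let $I$ be large in $C$. By Steps 1 and 2, the right ideal $IQ(C)$ contains an element $1+\nu$ with $\nu\in Q(C)$ nilpotent. Hence it contains $1$. ∎

**Proposition 3.2.**

1. *An algebra finite over a good algebra is good.*
2. *If $\Lambda\otimes_k\bar k$ is good, where $\bar k$ is an algebraic closure of $k$, then $\Lambda$ is good.*

*Proof.* (1) Let $S$ be a prime factor of the larger algebra, and let $C\subseteq S$ be the image of the good one. By (G5), $C$ is pure, so it has (M) by Lemmas 2.1 and 3.1.

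If $c\in C$ is regular and $yc=0$ with $y\in S$, then $\operatorname{GK}(yC)<\operatorname{GK}S$ by (G3), so $y=0$. Thus $c$ is regular in the prime noetherian ring $S$, and $\operatorname{Fr}C\subseteq\operatorname{Fr}S$.

Let $J$ be large in $C$. Applying (G2) to $S/JS$ shows that $JS$ contains a nonzero ideal of $S$. Therefore $Q(C)\subseteq Q(S)$.

Finally, if $I$ is a nonzero ideal of $S$, then $\operatorname{GK}(C/(I\cap C))\le\operatorname{GK}(S/I)<\operatorname{GK}C$. So $I\cap C$ is large, and $1\in(I\cap C)Q(C)\subseteq IQ(S)$.

(2) Let $S$ be a prime factor of $\Lambda$, and put $S'=S\otimes\bar k$. For each finite extension $k'/k$, the algebra $S\otimes k'$ is free over $S$, hence pure. Extending scalars preserves dimension, so $S'$ is pure. It therefore has (M).

The localisation of $S'$ at the regular elements of $S$ is $(\operatorname{Fr}S)\otimes\bar k$. This is a union of artinian rings, so it equals $\operatorname{Fr}S'$. In particular, every large ideal of $S'$ meets $S$ nontrivially.

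Given a nonzero ideal $I$ of $S$, write $1=\sum a_ib_i$ with $a_i\in I$ and $b_iJ'\subseteq S'$ for a large ideal $J'$. Apply to the second tensor factor a $k$-linear map $\bar k\to k$ fixing $1$. This gives $1\in I(J'\cap S)^{-1}$. ∎

## 4. Diagonal actions

Let an abelian group $G$ act on an algebra **diagonally**, meaning that the algebra is spanned by $G$-eigenvectors. The algebra is then graded by characters of $G$, called weights. Its $G$-stable subspaces are exactly the graded ones.

Let $S$ be $G$-prime. Then $S$ is semiprime and its minimal primes form one $G$-orbit. So $S$ is balanced and its nonzero $G$-ideals are large. Define
$$Q_G(S)=\bigcup_{0\ne J\text{ a }G\text{-ideal}}J^{-1}.$$
Say that $S$ has **property $(\mathrm M_G)$** if $1\in IQ_G(S)$ for every nonzero $G$-ideal $I$.

We use the following observation several times.

**(†)** *An Ore set in $S$ that avoids $0$ and is $G$-stable up to scalars consists of regular elements.*

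Indeed, its torsion ideal is a $G$-ideal. By noetherianity this ideal is killed by a single member of the set. It is therefore not large, and so is zero.

By the graded Goldie theorem [GS], the regular eigenvectors of $S$ form an Ore set $\mathcal E$, and $S_G=S\mathcal E^{-1}$ is graded-simple. Thus every nonzero $G$-ideal meets $\mathcal E$, and $Q_G(S)$ is a graded subring of $S_G$. In a graded-simple ring graded by an abelian group, every ideal is generated by central elements [BG, Proposition II.3.8].

If $I$ is an ideal of $S$ and $z\in IS_G$ is central, then
$$zJ_0\subseteq I\quad\text{for some nonzero }G\text{-ideal }J_0.\tag{4.1}$$
To see this, choose $e\in\mathcal E$ with $ze\in I$ and take $J_0=SeS$. In particular, the centre of $S_G$ lies in $Q_G(S)$.

**Proposition 4.1.** *An algebra $\Lambda$ with a diagonal $G$-action is good if and only if all its $G$-prime factors have $(\mathrm M_G)$.*

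*Proof.* Suppose $\Lambda$ is good. A $G$-prime factor $S$ has (M) by Lemma 3.1. Let $I$ be a nonzero $G$-ideal of $S$, and choose a large ideal $J$ with $1\in IJ^{-1}$.

Take a nonzero central element $z\in JS_G$. By (4.1), $J^{-1}z\subseteq Q_G(S)$, so $z\in IQ_G(S)$. This space is graded, so it contains a nonzero homogeneous component $z_0$ of $z$. The element $z_0$ is central and invertible in $S_G$. Its inverse lies in $Q_G(S)$, so $1\in IQ_G(S)$.

Conversely, let $P$ be a prime of $\Lambda$. Pass to the $G$-prime factor $S=\Lambda/\bigcap_g g(P)$, and write $P$ again for the image of $P$. Then $P$ contains no nonzero $G$-ideal, so it is disjoint from $\mathcal E$. Applying (†) to $S/P$ with the trivial group gives a homomorphism
$$\pi:S_G\to\operatorname{Fr}(S/P).$$
Nonzero $G$-ideals have nonzero images, so $\pi(Q_G(S))\subseteq Q(S/P)$.

Let $I\supsetneq P$ be an ideal. Since $IS_G$ is centrally generated, it contains a central $z$ with $\pi(z)\ne0$. By (4.1) and $(\mathrm M_G)$, we have $z\in IQ_G(S)$. The inverse of $\pi(z)$ is central in $\operatorname{Fr}(S/P)$, so it lies in $Q(S/P)$. Hence $1\in(I/P)Q(S/P)$. ∎

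## 5. One Ore extension

**Setting.** Let $B=A[X;\sigma,\delta]$. Let $G$ act diagonally on $B$, preserving $A$, with $X$ of weight $\chi$. Assume that $\sigma$ is the restriction of an element of $G$, also written $\sigma$, and put $q=\chi(\sigma)$. Then $g\delta=\chi(g)\delta g$ for $g\in G$. Assume also that
$$\delta=0,\qquad\text{or}\qquad [n]_q:=1+q+\dots+q^{n-1}\ne0\ \text{ for all }n\ge1.$$

Call an ideal $K$ of $A$ **stable** if it is invariant under $G$ and $\delta$. In that case $KB=BK$. Every $G$-ideal of $B$ contracts to a stable ideal. Fix a $G$-prime $P$ of $B$, and put $S=B/P$.

**Lemma 5.1.** *The ideal $P\cap A$ is $G$-prime.*

*Proof.* For a $G$-prime $\mathfrak p$ of $A$, let
$$\mathfrak p^\circ=\{a:\delta^i(a)\in\mathfrak p\text{ for all }i\ge0\},$$
the largest stable ideal in $\mathfrak p$. We claim that $\mathfrak p^\circ$ is $G$-prime. This is clear if $\delta=0$.

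Otherwise, let $I,J$ be $G$-ideals not contained in $\mathfrak p^\circ$. Choose $r,s$ minimal with $\delta^r(I)\not\subseteq\mathfrak p$ and $\delta^s(J)\not\subseteq\mathfrak p$. The $q$-Leibniz rule
$$\delta^n(ab)=\sum_i\binom ni_q\delta^i\sigma^{n-i}(a)\,\delta^{n-i}(b)$$
shows that $\delta^r(I)+\mathfrak p$ and $\delta^s(J)+\mathfrak p$ are $G$-ideals. It also gives
$$\delta^{r+s}(IJ)+\mathfrak p=\delta^r(I)\delta^s(J)+\mathfrak p\ne\mathfrak p.$$
This proves the claim.

By noetherianity, $P\cap A$ contains a product of $G$-primes $\mathfrak p_i\supseteq P\cap A$. Replacing each $\mathfrak p_i$ by $\mathfrak p_i^\circ$, we may take them stable. The product of the $G$-ideals $\mathfrak p_iB$ then lies in $P$, so some $\mathfrak p_i$ equals $P\cap A$. ∎

To study $S$, we factor out $(P\cap A)B$. **We thus assume that $A$ is $G$-prime and $P\cap A=0$.**

The ring $F=\operatorname{Fr}A$ is semisimple and $G$-simple. The ring $\widetilde B=F[X;\sigma,\delta]$ is the localisation of $B$ at the regular elements of $A$. These elements are regular in $S$ by (†). Hence $F\subseteq\operatorname{Fr}S$, and $P\widetilde B$ is a $G$-prime contracting to $P$.

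In a nonzero $G$-ideal of $\widetilde B$, the leading coefficients in the least occurring degree $n$ form, with $0$, a $G$-ideal of $F$. So the ideal contains a unique monic $f$ of degree $n$. Division and uniqueness show that
$$\text{the ideal is }f\widetilde B=\widetilde Bf,\qquad f\text{ has weight }\chi^n,\qquad fa=\sigma^n(a)f\quad(a\in F).\tag{5.1}$$

**Lemma 5.2.** *If $1\in KQ_G(S)$ for every nonzero stable ideal $K$ of $A$, then $S$ has $(\mathrm M_G)$. In particular, this holds if $A$ has $(\mathrm M_G)$ and $Q_G(A)\subseteq Q_G(S)$.*

*Proof.* Let $I\supsetneq P$ be a $G$-ideal of $B$. The ideal $K=(I/P)Q_G(S)\cap A$ is the contraction of a $G$-ideal of $S$, so it is stable. It suffices to show that $K\ne0$. Write $I\widetilde B=f\widetilde B$ as in (5.1).

Suppose $P\ne0$. The monic generator of $P\widetilde B$ is $fh$, where $h$ is a monic eigenvector. It is normal, because $f\widetilde Bh=\widetilde Bfh=fh\widetilde B$. Since $P\widetilde B$ is $G$-prime and does not contain $f$, it contains $h$. Comparing degrees gives $f=1$, so $I\cap A\ne0$.

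Suppose $P=0$. The right $B$-module $f^{-1}I\subseteq\widetilde B$ is finitely generated. So $cf^{-1}I\subseteq B$ for some regular $c\in A$, and $cf^{-1}\in Q_G(B)$. Also $c'fc^{-1}\in I$ for some regular $c'\in A$. Then
$$c'=(c'fc^{-1})(cf^{-1})\in K.\qquad∎$$

**Corollary 5.3.** *If $A[X;\sigma]$ is a tower and $A$ is good, then $A[X;\sigma]$ is good.*

*Proof.* Take $G=\langle\sigma\rangle$ with $\sigma(X)=X$. Every $G$-ideal of $A$ is stable, so $Q_G(A)\subseteq Q_G(S)$. Apply Lemma 5.2 and Proposition 4.1. ∎

**Proposition 5.4.** *Let $k$ be algebraically closed of characteristic $0$. If $B=A[X;D]$, with $A$ good and $D$ a locally finite derivation, then $B$ is good.*

*Proof.* Use the setting above with $G$ trivial, so that $A$ is prime with (M) and $F$ is simple. Let $K$ be a nonzero stable ideal. Choose a nonzero ideal $J$ of $A$ with $1\in KJ^{-1}$. We shall replace $J$ by a stable ideal.

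Let $\Gamma\subseteq k$ be the additive group generated by the eigenvalues of $D$ on a finite-dimensional invariant generating subspace. Let $\mathcal O\subseteq k[[t]]$ be the affine algebra with basis $t^me^{\mu t}$, for $m\ge0$ and $\mu\in\Gamma$. Then $\varepsilon=\exp(tD)$ is an $\mathcal O$-linear automorphism of $A\otimes\mathcal O$.

Put $L=\varepsilon(J\otimes\mathcal O)$ and $\nabla=d/dt-D$. Since $\nabla\varepsilon=\varepsilon\circ d/dt$, the ideal $L$ is $\nabla$-invariant. So is its localisation $\widetilde L$, an ideal of $F\otimes\mathcal O$. Evaluation at $t=0$ maps $L$ into $J$.

Choose a nonzero element
$$f=\sum_\mu f_\mu(t)e^{\mu t}\in\widetilde L,\qquad f_\mu\in F[t],$$
with as few nonzero $f_\mu$ as possible. After multiplying by an exponential, assume $f_0\ne0$. Among elements with this set of exponents, take $\deg f_0$ minimal. Since $F$ is simple, we may take $f_0$ monic. Minimality now gives $af-fa=0$ for all $a\in F$, and $\nabla f=0$.

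Put $z=f(0)$. From $\nabla f=0$ we get $D^n(z)=f^{(n)}(0)$ for all $n$. The functionals $u\mapsto u^{(n)}(0)$ span the dual of any finite-dimensional subspace of $\mathcal O$. One coefficient of $f$ equals $1$, so
$$1\in\sum_{n\ge0}kD^n(z).\tag{5.2}$$

The set $J_0=\{a\in A:fa\in L\}$ is a nonzero ideal. It is stable because $\nabla(fa)=-fD(a)$. Evaluating at $0$ gives $zJ_0\subseteq J$. Hence
$$z\in KJ^{-1}z\subseteq KJ_0^{-1}.$$
The space $KJ_0^{-1}$ is $D$-invariant, so it contains $1$ by (5.2).

Finally, $J_0S$ is a nonzero ideal of $S$, so $J_0^{-1}\subseteq Q(S)$. Lemma 5.2 applies. ∎

## 6. The case where $q$ is not a root of unity

In this section we start from a tower $A[X;\sigma,\delta]$ whose last parameter $q$ is not a root of unity. Extend $\sigma$ by $\sigma(X)=qX$. Let $G$ be any group of automorphisms that scales the generators and contains $\sigma$. We keep the notation and the reduction of Section 5.

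Call $\delta$ **inner** if there is $d\in F$ with
$$\delta(a)=da-\sigma(a)d\quad(a\in F),\qquad g(d)=\chi(g)d\quad(g\in G).$$
In that case put $Y=X-d$. Then $Ya=\sigma(a)Y$ for $a\in F$. In particular $Yd=qdY$.

**Lemma 6.1.** *If $\delta$ is not inner, then $P=0$ and every nonzero $G$-ideal of $B$ meets $A$ nontrivially. If $\delta$ is inner, then either $P=0$, or $S$ is the subalgebra of $F$ generated by $A$ and $d$.*

*Proof.* Suppose $\widetilde B$ has a proper nonzero $G$-ideal, with monic generator $f=X^n+cX^{n-1}+\cdots$. Comparing coefficients of $X^{n-1}$ in (5.1) gives
$$[n]_q\delta(a)+ca=\sigma(a)c\qquad(a\in F).$$
So $\delta$ is inner, with $d=-c/[n]_q$. This proves the first assertion.

If $\delta$ is inner, write such a generator as $f=Y^n+\sum_{i<n}c_iY^i$. By (5.1),
$$c_ia=\sigma^{n-i}(a)c_i\quad(a\in F),\qquad \sigma(c_i)=q^{n-i}c_i.$$
Taking $a=c_i$ gives $c_i^2=q^{(n-i)^2}c_i^2$, so $c_i^2=0$. As $c_i$ is normal in the semisimple ring $F$, it is zero. Thus $f=Y^n$, and a nonzero $P\widetilde B$ must equal $Y\widetilde B$. ∎

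**Lemma 6.2.** *If $A$ has $(\mathrm M_G)$ and $\delta$ is inner, then $S$ has $(\mathrm M_G)$.*

*Proof.* Put $\mathfrak d=\{a\in A:da\in A\}$. The relation $da=\sigma(a)d+\delta(a)$ shows that $\mathfrak d$ is a nonzero $G$-ideal and that $\mathfrak d\,d\subseteq A$.

Let $\mathfrak p$ be a $G$-prime of $A$. For $u\in\mathfrak p$ and $a,a'\in\mathfrak d$,
$$a'\delta(u)a=(a'd)ua-a'\sigma(u)(da)\in\mathfrak p.$$
Since $\delta(\mathfrak p)+\mathfrak p$ is a $G$-ideal, either $\mathfrak p\supseteq\mathfrak d$ or $\mathfrak p$ is stable. Every nonzero $G$-ideal $J$ contains a product of nonzero $G$-primes. Therefore
$$J\supseteq J_1\cdots J_r,\quad\text{where each }J_i\text{ is }\mathfrak d\text{ or a nonzero stable ideal}.\tag{6.1}$$

For $a\in\mathfrak d$, put $a^\sharp=q^{-1}da-\sigma(a)d\in A$. Then $q\,da^\sharp=\delta(da)\in A$, so $a^\sharp\in\mathfrak d$. Using $dY=q^{-1}Yd$, we obtain
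$$da=q\sigma(a)d+qa^\sharp,\qquad XYa=Y\sigma(a)X+Ya^\sharp.\tag{6.2}$$

*Case $P\ne0$.* By Lemma 6.1 and the first identity in (6.2), $\mathfrak dS$ is a nonzero $G$-ideal of $S$. By (6.1), $JS$ contains a nonzero $G$-ideal of $S$ whenever $J$ is a nonzero $G$-ideal of $A$. Thus $Q_G(A)\subseteq Q_G(S)$, and Lemma 5.2 applies.

*Case $P=0$.* We have $Y\mathfrak d\subseteq B$. By the second identity in (6.2), $Y\mathfrak dB$ is a nonzero $G$-ideal of $B$.

Let $K$ be a nonzero stable ideal. Choose a nonzero $G$-ideal $J$ of $A$ with $1\in KJ^{-1}$, and take $J_1,\dots,J_r$ as in (6.1). Put $L_i=Y\mathfrak dB$ if $J_i=\mathfrak d$, and $L_i=J_iB$ otherwise. Since $YJ_i=J_iY$, the nonzero $G$-ideal $L_1\cdots L_r$ lies in $Y^nJB$ for some $n\ge0$. Hence $J^{-1}Y^{-n}\subseteq Q_G(B)$, and so
$$Y^{-n}\in KQ_G(B).$$

Because $K$ is stable, $KQ_G(B)$ is a $B$-bimodule. For $m\ge1$ we have
$$XY^{-m}-q^mY^{-m}X=(1-q^m)Y^{-(m-1)}.$$
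Descending induction on $m$ gives $1\in KQ_G(B)$. Lemma 5.2 applies. ∎

**Lemma 6.3.** *If $A$ has $(\mathrm M_G)$ and the last skew derivation of the tower is locally nilpotent, then $S$ has $(\mathrm M_G)$.*

*Proof.* By Lemma 6.2 we may assume that $\delta$ is not inner, so $S=B$.

We use Cauchon's theorem [Ca, Section 2]. The powers of $X$ form an Ore set, and
$$\theta(a)=\sum_{n\ge0}\frac{\delta^n\sigma^{-n}(a)}{(1-q)(1-q^2)\cdots(1-q^n)}X^{-n}$$
defines an injective homomorphism $A\to\widehat B=B[X^{-1}]$. It satisfies
$$X\theta(a)=\theta(\sigma(a))X,\qquad \widehat B=\bigoplus_{n\in\mathbb Z}\theta(A)X^n.$$
These statements pass from the tower to its factor by a stable ideal, with injectivity and directness following from leading coefficients. The formula shows that $\theta$ is $G$-equivariant.

Let $J$ be a nonzero $G$-ideal of $A$. Then $L=\bigoplus_n\theta(J)X^n$ is a nonzero $G$-ideal of $\widehat B$. By Lemma 6.1, the stable ideal $K=L\cap A$ is nonzero. For $a\in K$ we have $\theta(a)\in K\widehat B\subseteq L$, so $a\in J$.

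Thus every nonzero $G$-ideal of $A$ contains a nonzero stable ideal. Hence $Q_G(A)\subseteq Q_G(B)$, and Lemma 5.2 applies. ∎

We next show that innerness is automatic under hypothesis (b). A **chart** for a $G$-prime algebra $C$ is a list of $G$-eigenvectors $y_1,\dots,y_r$, invertible in $\operatorname{Fr}C$, such that:

* $y_iy_j\in k^*y_jy_i$ for all $i,j$;
* $C\subseteq T:=k\langle y_1^{\pm1},\dots,y_r^{\pm1}\rangle$;
* each $y_i$ lies in the algebra generated by $C$ and $y_1^{-1},\dots,y_{i-1}^{-1}$.

The monomials in the $y_i$ need not be linearly independent.

**Lemma 6.4.** *If $A$ has a chart, then $\delta$ is inner with $d\in T$.*

*Proof.* We have $\delta(y^{-1})=-\sigma(y)^{-1}\delta(y)y^{-1}$ for any unit $y$. So the third chart condition gives $\delta(T)\subseteq T$, by induction on $i$.

Let $\phi_i(a)=y_iay_i^{-1}$. The group generated by $G$ and the $\phi_i$ acts diagonally on $T$. Since $T$ is affine, $\delta$ is a finite sum of $\sigma$-derivations homogeneous for this group, each of $G$-weight $\chi$. It suffices to treat one nonzero component $\partial$.

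The weight of $\partial$ is a ratio of weights occurring in $T$. It is therefore the weight of a Laurent monomial $w$ in the $y_i$. In particular $\sigma(w)=qw$. Write
$$\phi_i(w)=c_iw,\qquad \sigma(y_i)=\lambda_iy_i.$$
If $\lambda_i=c_i^{-1}$ for all $i$, then $\sigma$ is conjugation by $w$. This would give $\sigma(w)=w$, contradicting $q\ne1$.

So choose $i$ with $\lambda_i\ne c_i^{-1}$. Apply $\partial$ to $y_ia=\phi_i(a)y_i$, and use $\phi_i\partial=c_i\partial\phi_i$. With $e=y_i^{-1}\partial(y_i)$, this gives
$$(c_i^{-1}-\lambda_i)\,\partial(a)=ea-\sigma(a)e\qquad(a\in T).$$
The element $e\in T$ has $G$-weight $\chi$. Summing over the components gives $d$. The resulting identity extends from $T$ to $F$, because skew derivations extend uniquely. ∎

**Lemma 6.5.** *Let $R$ be a tower in which no $q_j$ is a root of unity. Let $H$ be any group of automorphisms scaling its generators. Then every $H$-prime factor of $R$ has a chart.*

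*Proof.* We use induction on the length, the case $R=k$ being trivial. Write $R=A[X;\sigma,\delta]$, and put $G=\langle H,\sigma\rangle$.

First let $S$ be a $G$-prime factor. By Lemma 5.1 and induction, the image of $A$ has a chart. By Lemma 6.4, $\delta$ is inner with $d\in T$. In the two cases of Lemma 6.1, a chart for $S$ is obtained either by appending $Y=X-d$ or by keeping the same list.

Now let $P$ be $H$-prime, and put $S=R/\bigcap_{g\in G}g(P)$. This algebra is $G$-prime, so it has a chart $y_1,\dots,y_r$. Regular eigenvectors of $S_G$ are invertible in $S_G$. By the third chart condition and induction on $i$, all $y_i^{\pm1}$ therefore lie in $S_G$.

The regular $G$-eigenvectors of $S$ have nonzero images in $R/P$. These images are regular by (†). We obtain an $H$-equivariant homomorphism $S_G\to\operatorname{Fr}(R/P)$, and the images of the $y_i$ form a chart for $R/P$. ∎

## 7. Proof of the Theorem

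By Propositions 2.2 and 3.2, it suffices to prove that $R$ is good when $k$ is algebraically closed. We use induction on the length. Write $R=A[X;\sigma,\delta]$, with $A$ good and last parameter $q$.

**Step 1: $q$ is not a root of unity.** Take $G=\langle\sigma\rangle$. By Proposition 4.1, all $G$-prime factors of $A$ have $(\mathrm M_G)$, and we must prove the same for $R$.

Under (b), this follows from Lemmas 6.5, 6.4 and 6.2.

Under (a), let $a$ be a $\sigma$-eigenvector. The nonzero elements $\delta^n(a)$ have distinct $\sigma$-eigenvalues and span a finite-dimensional space. So $\delta$ is locally nilpotent, and Lemma 6.3 applies.

**Step 2: reduction to $q=1$.** From now on $q$ is a root of unity, so $\delta$ is locally finite. If $q$ has order $\ell$, the $q$-binomial formula gives
$$X^\ell a=\sigma^\ell(a)X^\ell+\delta^\ell(a).$$
Thus $R$ is finite over the tower $A[X^\ell;\sigma^\ell,\delta^\ell]$. Here $\delta^\ell$ is locally finite and commutes with $\sigma^\ell$. By Proposition 3.2, we may assume $q=1$.

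**Step 3: we may assume that $\sigma$ has finite order or that $\delta$ is locally nilpotent.** Suppose $\sigma$ has infinite order. Then it has an eigenvalue $\lambda$ that is not a root of unity. Choose a $\delta$-eigenvector $a$ with $\sigma(a)=\lambda a$. Replacing $X$ by $X-c$, for $c\in k$, replaces $\delta$ by $\delta-c(\mathrm{id}-\sigma)$. So we can arrange that $\delta(a)=0$.

We claim that $\delta$ is now locally nilpotent. Otherwise there is $b\ne0$ with $\sigma(b)=\lambda'b$ and $\delta(b)=\mu b$, where $\mu\ne0$.

The field generated by $\lambda$ and $\lambda'$ over the prime field has an absolute value with $|\lambda|\ne1$ [Ti, Lemma 4.1]. Choose $m\ge1$ so that $\rho=\lambda^m\lambda'$ satisfies $|\rho|>2$ or $|\rho|<1/2$.

The elements $u=a^mb$ and $v=ba^m$ both have $\sigma$-eigenvalue $\rho$. Their $\delta$-eigenvalues are $\lambda^m\mu$ and $\mu$. A word of length $n$ in $u,v$ is nonzero, since $A$ is a domain, and has $\delta$-eigenvalue
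$$\sum_{i=1}^n\mu_i\rho^{i-1},\qquad\mu_i\in\{\lambda^m\mu,\mu\}.$$
These $2^n$ values are distinct, because $\rho$ is not a root of any nonzero polynomial with coefficients in $\{0,\pm1\}$. So the words are linearly independent. This contradicts $\operatorname{GK}A<\infty$ and proves the claim.

**Step 4: characteristic $p>0$.** For every power $r$ of $p$,
$$X^ra=\sigma^r(a)X^r+\delta^r(a),$$
and $\delta^r$ is a $\sigma^r$-derivation.

If $\delta$ is locally nilpotent, then for large $r$ the map $\delta^r$ kills the generators and hence vanishes. So $R$ is finite over $A[X^r;\sigma^r]$.

If $\sigma$ has finite order, that order is prime to $p$, since $\sigma$ is diagonal. Choose a power $r>1$ of $p$ with $\sigma^r=\sigma$. The $\sigma$-derivations $\delta^{r^i}$ are determined by their restrictions to a finite-dimensional invariant generating subspace. So there is a nontrivial relation $\sum c_i\delta^{r^i}=0$. The nonconstant polynomial $f=\sum c_iX^{r^i}$ then satisfies $fa=\sigma(a)f$, and $R$ is finite over $A[f;\sigma]$.

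In both cases $R$ is good, by Corollary 5.3 and Proposition 3.2.

**Step 5: characteristic $0$.** Extend $\sigma$ by $\sigma(X)=X$, and put $G=\langle\sigma\rangle$. Form the skew group algebras $A'=A\rtimes G$ and $R'=R\rtimes G$. Write $s$ for the group element implementing $\sigma$.

The algebra $A'$ is a factor of the tower $A[s;\sigma][s';\sigma^{-1}]$, in which $s$ and $s'$ commute. So $A'$ is good by Corollary 5.3. Similarly, $R'$ is a factor of a tower. We have
$$R'=A'[s^{-1}X;D],\qquad D(as^i)=s^{-1}\delta(a)s^i,$$
where $D$ is an ordinary derivation. Since $D^n(as^i)=s^{-n}\delta^n(a)s^i$, Step 3 shows that $D$ is locally finite. Hence $R'$ is good by Proposition 5.4.

It remains to descend to $R$. Let $S$ be a $G$-prime factor of $R$, and put $S'=S\rtimes G$. The character group $H$ of $G$ acts diagonally on $R'$ and $S'$ by scaling $s$. Since $k$ is algebraically closed of characteristic $0$, the weight spaces of $S'$ are the $Ss^i$. The $H$-ideals of $S'$ are therefore the ideals $JS'$ with $J$ a $G$-ideal of $S$. So $S'$ is $H$-prime, and it has $(\mathrm M_H)$ by Proposition 4.1.

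Let $I$ be a nonzero $G$-ideal of $S$. We can write $1=\sum a_ib_i$, with $a_i\in I$ and $b_iJ\subseteq S'$ for some nonzero $G$-ideal $J$ of $S$. As $J$ contains a regular element of $S$, each $b_i$ lies in $(\operatorname{Fr}S)\rtimes G$. Taking components at the identity of $G$ gives $1\in IJ^{-1}$.

Thus $S$ has $(\mathrm M_G)$, and $R$ is good by Proposition 4.1. This completes the proof. ∎

## 8. The remaining hypotheses

**Conditions (a) and (b) cannot both be omitted.** In characteristic $0$, consider Jordan's example
$$k[x,y][z;\,2y\,\partial_x+(x+y^2)\partial_y].$$
It is a tower of dimension $3$ with all $q_j=1$. It has a height one prime whose factor has dimension $1$. A four-variable modification is not even catenary. See [BS, Examples 2.9 and 2.10] or [GLL, Section 8].

**The relations $\sigma_j\delta_j=q_j\delta_j\sigma_j$ cannot be omitted.** In characteristic $0$, the relations
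$$xs=-sx,\qquad ys=-sy,\qquad yx-xy=1-s$$
define an iterated Ore extension in $s,x,y$ with diagonal automorphisms and locally nilpotent skew derivations. Its factor by $s^2-1$ is a rational Cherednik algebra of $\mathbb Z/2$. That algebra is well known to be prime of dimension $2$, with all proper factors finite-dimensional. The kernel of the character $s\mapsto1$, $x,y\mapsto0$ thus has height one, and the height formula fails in this prime factor.

**What is not proved.** I do not claim normal separation for the algebras in the Theorem. I also do not know whether (b) can be weakened to the condition that $q_j$ alone is not a root of unity.
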